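\documentclass{amsart}
\usepackage{amscd,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{axiom}[theorem]{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ev}{Ev}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\boxprod}{\mathbin\square}
\newcommand{\mc}{\colon}
\newcommand{\iso}{\cong}

\title[A short construction of the realization model category]
{A short construction of the\\ realization model category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rezk, Schwede and Shipley that a left
proper, cofibrantly generated model category satisfying their Realization Axiom
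is Quillen equivalent to a simplicial model category of simplicial objects,
with explicit fibrations. We first factor maps with cofibrant domain, where two
lifting problems suffice, and then reach all other maps by one pushout. The
proof uses neither homotopy function complexes nor a localization theorem, and
the generating cofibrations need not have cofibrant domains.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In~\cite{hovey} Hovey asked whether any model category $\C$ can be replaced, up
to Quillen equivalence, by a simplicial one. Rezk, Schwede and
Shipley~\cite{RSS} gave a positive answer for a large class of model
categories, which includes the proper, cofibrantly generated, stable ones.
Their replacement is the category $s\C$ of simplicial objects, with a model
structure in which all three classes of maps are explicit. We give a new proof
of their main result,~\cite[3.6]{RSS}. The full statement is
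Theorem~\ref{main-thm}.

\begin{theorem}\label{thm-1}
Suppose that $\C$ is left proper and cofibrantly generated, and that
Realization Axiom~\ref{real-axiom} holds in $\C$. Then the realization weak
equivalences, Reedy cofibrations and equifibered Reedy fibrations make $s\C$ a
simplicial model category which is Quillen equivalent to $\C$.
\end{theorem}

\noindent In~\cite{RSS} the generating cofibrations are also required to have
cofibrant domains. We do not need this hypothesis.

The equifibered Reedy fibrations are the maps with the right lifting property
with respect to an evident set $J$. The difficulty is to show that the maps
built from $J$ are realization weak equivalences. In~\cite[8.7--8.12]{RSS} this
takes several steps. The homotopically constant, Reedy fibrant objects are
shown to be closed under cotensors, and this is used to characterize the
realization weak equivalences by mapping spaces. The characterization is then
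checked on generators and carried through pushouts, transfinite compositions
and retracts by means of cofibrant replacements of maps.

Our proof omits all of these steps. A $J$-cofibration with \emph{cofibrant}
domain is a realization weak equivalence directly from the definition, because
it lifts against a fibrant object and against its path fibration; see
Lemma~\ref{lem-cofibrant}. To factor an arbitrary map, we replace its domain
cofibrantly, factor, and push out. The result is again equifibered, because
this condition on a Reedy fibration is invariant under level equivalences over
the base; see Proposition~\ref{prop-factor}. Axiom SM7 is then a separate
matter, which comes down to one induction on horns.

In~\cite{dugger}, Dugger obtains the same model structure as a Bousfield
localization when $\C$ is left proper and either cellular or combinatorial; see
also~\cite{chu} for an exposition and~\cite{cisinski} for other diagram
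categories. This route does not need the Realization Axiom. However, it rests
on the localization theorems of Hirschhorn and Smith, which do not apply under
the hypotheses of Theorem~\ref{thm-1} and do not identify the fibrations.

The individual techniques used here are known; our contribution is to combine
them so that the steps listed above become unnecessary. The generating sets,
Lemma~\ref{lem-generators} and the final retract argument come
from~\cite[\S8]{RSS}. Lemma~\ref{lem-cofibrant} is a form of Quillen's path
object argument; compare~\cite[1.1, 1.2]{stanculescu}, which builds on work of
Cisinski and Joyal. Treating cofibrant domains first is the point of view of
semi-model categories, as in Batanin and White~\cite{BW}, and pushing out along
a cofibrant replacement is a familiar use of left properness, as
in~\cite[13.2.1]{HH}. The induction on horns is the cancellation argument of
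Joyal and Tierney~\cite[\S3]{JT}; compare~\cite[3.6.8]{hovey}
and~\cite[8.10]{RSS}. No result of~\cite{RSS} is assumed below.

{\em Organization:}
Section~\ref{begin} fixes notation and lists the standard facts that we quote.
Section~\ref{main} contains the definitions and the main theorem. In
Section~\ref{sec-equifibered} we collect the elementary properties of
equifibered Reedy fibrations. In Section~\ref{proofs} we construct the
factorization and deduce Theorem~\ref{main-thm}.

\section{Simplicial objects and the Reedy model category}\label{begin}

Here we set up the simplicial structure and the Reedy model structure on $s\C$.
Model categories are complete and cocomplete. For a set of maps $I$, an
\emph{$I$-injective} is a map with the right lifting property with respect to
$I$, and an \emph{$I$-cofibration} is a map with the left lifting property with
respect to the $I$-injectives. An $I$-cofibration is \emph{regular} if it is a
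transfinite composite of pushouts of maps in $I$. We use the following standard
facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Let $A$ be cofibrant and $R$ fibrant, and factor the diagonal of $R$ as a
weak equivalence $R\to P$ followed by a fibration $P\to R\times R$. Every
morphism $A\to R$ in the homotopy category is represented by a map, and $u,v$
represent the same morphism exactly when $(u,v)$ lifts to $P$. The dual
statement holds for cylinders. A map is a weak equivalence exactly when it is
invertible in the homotopy category~\cite[1.2.6, 1.2.10]{hovey}.
\item Right Quillen functors preserve weak equivalences between fibrant
objects \cite[1.1.12]{hovey}.
\item Suppose that the domains of $I$ are small relative to the regular
$I$-cofibrations. Then every map factors functorially as a regular
$I$-cofibration followed by an $I$-injective. Also, any object that is small
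relative to the regular $I$-cofibrations is small relative to all
$I$-cofibrations~\cite[2.1.14, 2.1.16]{hovey}.
\item In the category $\Ss$ of simplicial sets, the cofibrations are generated
under pushouts, transfinite compositions and retracts by the boundary
inclusions $i_n\mc\partial\Delta[n]\to\Delta[n]$, and the trivial cofibrations
by the horn inclusions $\Lambda^k[n]\to\Delta[n]$. The pushout product of two
cofibrations is a cofibration, and it is trivial if either factor
is~\cite[3.6.5, 4.2.8]{hovey}.
\end{enumerate}

The category $s\C$ is enriched, tensored and cotensored over $\Ss$, with
$(X\otimes K)_n=\coprod_{K_n}X_n$; see~\cite[II.1]{Q}. The constant functor
$c\mc\C\to s\C$ is left adjoint to $\Ev\mc X\mapsto X_0$. We write $\hom(K,X)$
for the cotensor in $s\C$ and $X^K$ for its zeroth level. For $A$ in $\C$, put
$A\otimes K=cA\otimes K$. Then
\[
s\C(A\otimes K,X)\iso\C(A,X^K)\iso\Ss(K,\C(A,X_\bullet)).
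\]
In particular $X^{\Delta[n]}=X_n$, and $X^{\partial\Delta[n]}$ is the $n$th
matching object of $X$.

Maps $f\mc A\to B$ in $\C$, $j\mc K\to L$ in $\Ss$ and $p\mc X\to Y$ in $s\C$
induce maps
\[
f\boxprod j\mc A\otimes L\amalg_{A\otimes K}B\otimes K\to B\otimes L,
\qquad
p^{\boxprod j}\mc X^L\to X^K\times_{Y^K}Y^L .
\]
By adjointness, $f\boxprod j$ lifts against $p$ if and only if $f$ lifts
against $p^{\boxprod j}$. Let $\hom(j,p)$ be the map in $s\C$ defined like
$p^{\boxprod j}$ but with the full cotensor. Associativity of the tensor gives,
for any map $k$ in $\Ss$,
\begin{equation}\label{eq-assoc}
\hom(j,p)^{\boxprod k}\iso p^{\boxprod(k\boxprod j)}.
\end{equation}

The \emph{Reedy model category} on $s\C$ has the level equivalences as its weak
equivalences. A map $p$ is a Reedy (trivial) fibration if and only if every
$p^{\boxprod i_n}$ is a (trivial) fibration, and Reedy cofibrations are level
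cofibrations; see~\cite[15.3.4, 15.3.11, 15.3.15]{HH}. We write $[X,Y]$ for the
morphisms in its homotopy category.

\begin{lemma}\label{lem-Reedy}
Fix $p\mc X\to Y$ in $s\C$. The class of maps $j$ for which $p^{\boxprod j}$ is
a (trivial) fibration is closed under pushouts, transfinite compositions and
retracts. Hence, if $p$ is a Reedy (trivial) fibration, this class contains
every cofibration of $\Ss$.
\end{lemma}

\begin{proof}
A map $A\to B$ lifts against $p^{\boxprod j}$ if and only if $j$ lifts against
$\C(B,X_\bullet)\to\C(A,X_\bullet)\times_{\C(A,Y_\bullet)}\C(B,Y_\bullet)$.
So the class is defined by a left lifting property. Now use~(d).
\end{proof}

In particular, Reedy fibrations are level fibrations, and the face operators of
a Reedy fibrant object are fibrations.

\section{Statement of results}\label{main}

Here we recall the definitions of~\cite[\S3]{RSS} and state the theorem. A map
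$f$ in $s\C$ is a \emph{realization weak equivalence} if $[f,cZ]$ is bijective
for every object $Z$ of $\C$. This class contains the level equivalences, is
closed under retracts, and has the two out of three property. An object of
$s\C$ is \emph{homotopically constant} if its faces and degeneracies are weak
equivalences. It suffices to check the faces, since each degeneracy is a
section of a face. Let $\delta_i\mc\Delta[m]\to\Delta[m+1]$ be the inclusion of
the $i$th face.

\begin{definition}\label{def-equifibered}
A Reedy fibration $p\mc X\to Y$ is \emph{equifibered} if, for all $m\geq0$ and
$0\leq i\leq m+1$, the fibration
\[
p^{\boxprod\delta_i}=(d_i,p_{m+1})\mc X_{m+1}\to X_m\times_{Y_m}Y_{m+1}
\]
is a weak equivalence.
\end{definition}

\begin{axiom}[Realization Axiom]\label{real-axiom}
Among the equifibered Reedy fibrations in $s\C$, every realization weak
equivalence is a level equivalence.
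\end{axiom}

\begin{definition}\label{def-cof-gen}
We call $\C$ \emph{cofibrantly generated} if there are sets of maps $I_\C$ and
$J_\C$ such that the $I_\C$-injectives are the trivial fibrations, the
$J_\C$-injectives are the fibrations, and the domains and codomains of both
sets are small relative to the regular $I_\C$-cofibrations.
\end{definition}

This is~\cite[8.1]{RSS} without its last condition, that the maps in $I_\C$
have cofibrant domains and codomains. Recall also that $\C$ is \emph{left
proper} if weak equivalences are stable under pushout along cofibrations.

\begin{theorem}\label{main-thm}
Let $\C$ be left proper and cofibrantly generated, and assume Realization
Axiom~\ref{real-axiom}.
\begin{enumerate}
\item\label{part-model}
The realization weak equivalences, Reedy cofibrations and equifibered Reedy
fibrations form a model structure on $s\C$, the \emph{realization model
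category}. Its fibrant objects are the homotopically constant, Reedy fibrant
objects, and no other model structure has the same cofibrations and fibrant
objects. It is cofibrantly generated. If the generating cofibrations of $\C$
have cofibrant domains and codomains, then so do those of $s\C$.
\item\label{part-simplicial}
The realization model category satisfies Quillen's axiom SM7, so it is a
simplicial model category.
\item\label{part-Quillen}
The pair $(c,\Ev)$ is a Quillen equivalence between $\C$ and the realization
model category.
\end{enumerate}
\end{theorem}

In the terminology of~\cite[3.1]{RSS}, part~(\ref{part-model}) says that the
\emph{canonical model category} on $s\C$ exists and equals the realization
model category. So Theorem~\ref{main-thm} contains all of~\cite[3.6]{RSS}. It
is proved in Section~\ref{proofs}.

\section{Equifibered Reedy fibrations}\label{sec-equifibered}

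In this section we prove three lemmas about equifibered Reedy fibrations. The
first two hold for any model category $\C$, and the second is needed only for
SM7.

\begin{lemma}\label{lem-equifibered}
Let $p\mc X\to Y$ be a Reedy fibration.
\begin{enumerate}
\item If $p$ is a level equivalence, then it is equifibered.
\item If $Y$ is homotopically constant and Reedy fibrant, then $p$ is
equifibered if and only if $X$ is homotopically constant.
\item If $X'\to Y$ is an equifibered Reedy fibration and $X'\to X$ is a level
equivalence over $Y$, then $p$ is equifibered.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem-Reedy}. In (2), the face
$d_i\mc Y_{m+1}\to Y_m$ is a trivial fibration, and so is its base change
$X_m\times_{Y_m}Y_{m+1}\to X_m$. Thus $p^{\boxprod\delta_i}$ is a weak
equivalence exactly when $d_i\mc X_{m+1}\to X_m$ is one. For (3), consider the
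square
\[
\begin{CD}
X'_{m+1} @>>> X'_m\times_{Y_m}Y_{m+1}\\
@VVV @VVV\\
X_{m+1} @>>> X_m\times_{Y_m}Y_{m+1}.
\end{CD}
\]
The top and left maps are weak equivalences by hypothesis. The right map is one
by~(b), since pullback $\C/Y_m\to\C/Y_{m+1}$ is a right Quillen functor and
$X'_m$ and $X_m$ are fibrant over $Y_m$. Hence so is the bottom map.
\end{proof}

\begin{lemma}\label{lem-horn}
If $p\mc X\to Y$ is an equifibered Reedy fibration and $j$ is a trivial
cofibration in $\Ss$, then $p^{\boxprod j}$ is a trivial fibration.
\end{lemma}

\begin{proof}
Call an inclusion $j$ \emph{good} if the fibration $p^{\boxprod j}$ is trivial.
If $K\subset L$ and $K\subset M$ are good and $L\subset M$, then $L\subset M$
is good. Indeed, in
\[
X^M\to X^L\times_{Y^L}Y^M\to X^K\times_{Y^K}Y^M
\]
the composite is a trivial fibration, and the second map is a base change of
one.

By Lemma~\ref{lem-Reedy} and (d) it suffices to show that
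$\Lambda^k[n]\subset\Delta[n]$ is good. We use induction on $n\geq1$. The
vertex inclusion $\{k\}\subset\Delta[n]$ is good, being a composite of face
inclusions. The horn $\Lambda^k[n]$ is the union of the proper faces of
$\Delta[n]$ that contain $k$. Attach these to $\{k\}$ in order of increasing
dimension. Each is attached along the union of its own proper faces containing
$k$, which is a horn in a simplex of dimension less than $n$. So
$\{k\}\subset\Lambda^k[n]$ is good by induction, and therefore
$\Lambda^k[n]\subset\Delta[n]$ is good.
\end{proof}

Now let $\C$ be cofibrantly generated. Following~\cite[8.3]{RSS}, put
\[
I=\{f\boxprod i_n \mid f\in I_\C\},\qquad
J=\{f\boxprod i_n \mid f\in J_\C\}\cup\{f\boxprod\delta_i \mid f\in I_\C\},
\]
where $i_n$ and $\delta_i$ run through all boundary and face inclusions.

\begin{lemma}\label{lem-generators}
The $I$-injectives are the Reedy trivial fibrations, and the $J$-injectives are
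the equifibered Reedy fibrations. All $I$-cofibrations and $J$-cofibrations are
Reedy cofibrations. The domains and codomains of $I$ and $J$ are small relative
to the Reedy cofibrations, so the factorization in \textup{(c)} exists for both
sets.
\end{lemma}

\begin{proof}
The first statement follows by adjointness, and the second then follows from
Lemma~\ref{lem-equifibered}(1). Let $A$ be a domain or codomain of $I_\C$ or
$J_\C$. By~(c), $A$ is small relative to the cofibrations of $\C$. Since
$s\C(A\otimes\Delta[n],X)\iso\C(A,X_n)$, the object $A\otimes\Delta[n]$ is
small relative to the level cofibrations. The domains and codomains of $I$ and
$J$ are finite colimits of such objects. They are small too, since finite
limits of sets commute with filtered colimits.
\end{proof}

\section{The realization model category}\label{proofs}

In this section we prove Theorem~\ref{main-thm}, whose hypotheses we now
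assume. The main step is the following factorization.

\begin{proposition}\label{prop-factor}
Every map $f\mc X\to Y$ in $s\C$ factors as $f=pi$, where $p$ is an equifibered
Reedy fibration and $i$ is both a $J$-cofibration and a realization weak
equivalence.
\end{proposition}

For Reedy cofibrant $X$ this follows from the small object argument and the
next lemma.

\begin{lemma}\label{lem-cofibrant}
A $J$-cofibration $i\mc A\to B$ with Reedy cofibrant domain is a realization
weak equivalence.
\end{lemma}

\begin{proof}
Given $Z$ in $\C$, choose a Reedy fibrant replacement $R$ of $cZ$ and a Reedy
path object $R\to P\to R\times R$. The objects $R$ and $P$ are level equivalent
to $cZ$, so they are homotopically constant. So is $R\times R$, whose faces are
products of trivial fibrations. By Lemma~\ref{lem-equifibered}(2), the maps
$R\to *$ and $P\to R\times R$ are equifibered, so $i$ lifts against both. Since
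$A$ and $B$ are Reedy cofibrant, (a) applies. Lifting against $R\to *$ shows
that $[B,R]\to[A,R]$ is surjective, and lifting against $P\to R\times R$ shows
that it is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-factor}]
Choose a level equivalence $q\mc X'\to X$ with $X'$ Reedy cofibrant. By
Lemma~\ref{lem-generators}, $fq$ factors as a $J$-cofibration $i'\mc X'\to E'$
followed by an equifibered Reedy fibration $E'\to Y$. Form the pushout $D$
below, and factor the induced map $D\to Y$ as a Reedy trivial cofibration $t$
followed by a Reedy fibration $p$.
\[
\begin{CD}
X' @>{i'}>> E' \\
@V{q}VV @VV{r}V \\
X @>>> D @>{t}>> E @>{p}>> Y
\end{CD}
\]
Since $i'$ is a level cofibration and $\C$ is left proper, $r$ is a level
equivalence. So $tr\mc E'\to E$ is a level equivalence over $Y$, and $p$ is
equifibered by Lemma~\ref{lem-equifibered}(3).

Let $i\mc X\to E$ be the composite in the bottom row. It is a $J$-cofibration,
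because $X\to D$ is a pushout of $i'$ and $t$ lifts against all Reedy
fibrations. Finally $iq=tri'$, where $q$ and $tr$ are level equivalences and
$i'$ is a realization weak equivalence by Lemma~\ref{lem-cofibrant}. Hence $i$
is a realization weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}~(\ref{part-model})]
The two out of three and retract axioms hold; for the fibrations use
Lemma~\ref{lem-generators}. By the Realization Axiom and
Lemma~\ref{lem-equifibered}(1), the trivial fibrations are exactly the Reedy
trivial fibrations. So the Reedy model category supplies one lifting axiom and
one factorization. Proposition~\ref{prop-factor} supplies the other
factorization. For the other lifting axiom, let $f$ be a trivial cofibration
and write $f=pi$ as in the proposition. Then $p$ is a trivial fibration by two
out of three, so $f$ lifts against $p$ and is a retract of $i$. Thus $f$ is a
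$J$-cofibration and lifts against every fibration.

We therefore have a model structure. By Lemma~\ref{lem-generators} it is
cofibrantly generated by $I$ and $J$, and so has functorial factorizations.
Lemma~\ref{lem-equifibered}(2) with $Y=*$ identifies the fibrant objects.

For uniqueness we use an observation of Joyal~\cite[E.1.10]{joyal}. Two model
structures with the same cofibrations have the same trivial fibrations, so we
may use the same cofibrant replacements and cylinders in both. By~(a), a map
between cofibrant objects is a weak equivalence exactly when it induces
bijections on left homotopy classes of maps into all fibrant objects. So if the
fibrant objects agree as well, then so do the weak equivalences, and hence the
fibrations.

Lastly, let $f\mc A\to B$ be a cofibration in $\C$ with $A$ cofibrant. By
Lemma~\ref{lem-Reedy} and adjointness, $A\otimes\Delta[n]$ is Reedy cofibrant
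and $f\otimes\partial\Delta[n]$ is a Reedy cofibration. So the domain of the
cofibration $f\boxprod i_n$ is cofibrant, and hence so is its codomain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}~(\ref{part-simplicial})]
We check SM7 in its adjoint form~\cite[II.2]{Q}: for a fibration $p$ in $s\C$
and a cofibration $j$ in $\Ss$, the map $\hom(j,p)$ is a fibration, which is
trivial if $j$ or $p$ is. Let $k$ be a cofibration in $\Ss$. By~(d) and
Lemmas~\ref{lem-Reedy} and~\ref{lem-horn}, the map
$\hom(j,p)^{\boxprod k}\iso p^{\boxprod(k\boxprod j)}$ of~\eqref{eq-assoc} is a
fibration, which is trivial if $k$, $j$ or $p$ is. Taking $k=i_n$ shows that
$\hom(j,p)$ is a Reedy fibration, and a Reedy trivial fibration if $j$ or $p$
is trivial. Taking $k=\delta_i$ shows that it is equifibered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}~(\ref{part-Quillen})]
The functor $\Ev$ preserves fibrations and trivial fibrations by
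Lemma~\ref{lem-Reedy}. Let $A$ be cofibrant in $\C$ and $X$ fibrant in $s\C$.
By~\cite[1.3.13]{hovey} it suffices to show that $g\mc cA\to X$ is a
realization weak equivalence if and only if its adjoint $g_0\mc A\to X_0$ is a
weak equivalence. Since $X$ is homotopically constant, $cX_0\to X$ is a level
equivalence. So if $g_0$ is a weak equivalence, then $g$ is a level
equivalence. Conversely, if $g$ is a realization weak equivalence, then
$[g,cA]$ and $[g,X]\iso[g,cX_0]$ are bijective. The first gives a left inverse
of $g$ in the Reedy homotopy category, and the second shows that it is also a
right inverse. So $g$ is a level equivalence by~(a).
\end{proof}

\begin{remark}
Left properness is used once, to show that the map $r$ in
Proposition~\ref{prop-factor} is a level equivalence. The Realization Axiom is
also used once, to identify the trivial fibrations. In particular,
Proposition~\ref{prop-factor} holds for every left proper, cofibrantly
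generated model category.
\end{remark}

\end{document}
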